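\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\DF}{\mathbf{D}_F}
\newcommand{\DFR}{\overline{\mathbf{D}}_F}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\Vr}{\overline{V}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
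\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Motives and Hecke-type algebras of arbitrary height]{Motives of twisted flag varieties and projective modules over Hecke-type algebras of arbitrary height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F43, 14M15, 20C08, 14C15, 14L15}

\keywords{torsor, flag variety, motivic decomposition, formal affine Demazure algebra, Morava $K$-theory, $J$-invariant, infinitesimal group scheme}

\begin{abstract}
Let $E$ be a torsor under a split semisimple group $G$ in characteristic zero. Neshitov, Petrov, Semenov and Zainoulline identified the Grothendieck group of the $\hh$-motives generated by $E/B$ with that of a Hecke-type algebra, for theories $\hh$ satisfying a dimension axiom. We compute both groups, without this axiom, for all $G$, all $E$ and all formal group laws over a field or a Henselian local ring.

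In residue characteristic $p$ and height $n$ the indecomposable objects correspond to the Galois orbits on an explicit finite abelian $p$-group. This group is given by Tits algebras for $n=1$, by Rost invariants for $n=p=2$, and by the component of degree $(p^n-1)/(p-1)$ of the $J$-invariant in all other cases. The key step is that the finite group scheme $\Spec\hh(G)$ is always nilpotent. As an application we classify the projective modules over formal affine Demazure algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a split semisimple group $G$ over a field $k_0$ of characteristic zero, a Borel subgroup $B$ containing a split maximal torus $T$, and a $G$-torsor $E$ over an extension $k$ of $k_0$. Write $W$ for the Weyl group. A formal group law $F$ over a commutative ring $\Rr$ defines the free oriented cohomology theory $\hh=\Omega\otimes_\LL\Rr$ of Levine-Morel \cite{LM}. Let $\langle [E/B]_*\rangle_\hh$ be the pseudo-abelian category generated by the non-graded $\hh$-motive of $E/B$.

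The main theorem of Neshitov-Petrov-Semenov-Zainoulline \cite[Thm.~8.1]{NPSZ} gives an isomorphism
\[
K_0(\langle [E/B]_*\rangle_\hh)\simeq K_0(\DFR),
\]
where $\DFR$ is the rational algebra of push-pull operators. For generic $E$ one may use the formal affine Demazure algebra $\DF$ instead. That theorem assumes an axiom (Dim), which excludes $K$-theory and the Morava $K$-theories, and it leaves open what the two groups are.

The answer is classical at the two ends of the height filtration. For Chow groups modulo $p$ there is one indecomposable object \cite{PSZ}. For $K$-theory the indecomposable objects are governed by the Tits algebras \cite{Pa}. Between these ends the following is known.
\begin{itemize}
\item[-] Rost nilpotence holds for all free theories \cite{GV}. This makes (Dim) unnecessary in the isomorphism above (see \cite{CNZ} for generic $E$).
\item[-] Petrov and Semenov \cite{PS} attached to $E$ a quotient of the Hopf algebra $\hh(G)$. They reduced the decomposition of $E/B$ to the study of projective modules over its dual and worked out some examples.
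\item[-] Sechin and Semenov \cite{SS} decided when the $K(2)$-motive of $E/B$ splits, and when the $K(4)$-motive splits in type $E_8$.
\item[-] Geldhauser, Lavrenov, Petrov and Sechin \cite{GLPS1}, \cite{GLPS2} treated orthogonal groups at all heights.
\end{itemize}

We compute the Grothendieck group for all groups, all torsors and all heights. Let $\Rr$ be a Henselian local ring, e.g., a field or a Lubin-Tate ring. Suppose that its residue field $\kappa$ has characteristic $p>0$ and that $F$ has height $n\le\infty$ over $\kappa$. Let $d_1,\ldots,d_r$ be the degrees of a minimal set of generators of $CH(G)/p$, and let $(j_1,\ldots,j_r)$ be the $J$-invariant of $E$ modulo $p$ \cite{PSZ}. Set
\[
r_n(E)=\#\{i\mid d_i=\tfrac{p^n-1}{p-1},\ j_i\neq 0\},\qquad r_\infty(E)=0.
\]
Define a finite abelian $p$-group $\Xi_n(E)$ as follows.
\begin{itemize}
\item[-] If $n=1$, it is the $p$-primary part of the subgroup of $Br(k)$ generated by the Tits algebras of $E$.
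\item[-] If $n=p=2$, let $k'$ be the function field of the product of the complete flag varieties of the Tits algebras of the fundamental weights. Then $\Xi_2(E)$ is the $2$-primary part of the subgroup of $H^3(k',\Q/\Z(2))$ generated by the Rost invariants of the simple factors of the twisted group ${}_EG$ over $k'$.
\item[-] In all other cases $\Xi_n(E)=(\Z/p)^{r_n(E)}$.
\end{itemize}
Our main result (Theorem~\ref{mainthm}) says that the absolute Galois group $\Gamma$ of $\kappa$ acts on $\Xi_n(E)$, trivially if $n\ge 3$, and that
\begin{equation}\label{eq:main}
K_0(\langle [E/B]_*\rangle_\hh)\simeq K_0(\DFR)\simeq \Z[\Xi_n(E)/\Gamma].
\end{equation}
The last term is the free abelian group on the set of orbits, and the orbits correspond to the indecomposable objects.

For instance, if $p$ is odd and $n\ge 3$, then there is only one indecomposable object, as for Chow groups. For $G=E_8$ and $\Rr=\overline{\F}_2$ the algebra $\DF$ has $1,4,1,2$ indecomposable projective modules at heights $1,2,3,4$, and one at each greater height. At height $4$ the corresponding motives have ranks $64$ and $8$ (Example~\ref{ex:e8}).

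We start from the Hopf algebra of \cite{PS} and view its spectrum as an infinitesimal group scheme $\GG_E$. The new point is that $\GG_E$ is always a central extension of a unipotent group by a group of multiplicative type, and that the character group of the latter is $\Xi_n(E)$. This can be proved without computing the Hopf algebra. A grading modulo $p^n-1$ bounds the multiplicative part from above, and norm varieties produce enough multiplicative subgroups.

Over rings of integers we obtain the rank of the Grothendieck group (Corollary~\ref{cor:global}), but not its torsion. We do not determine the rank of every indecomposable motive, and we consider only varieties of Borel subgroups.

\medskip

Sections~\ref{sec:free} and~\ref{sec:scheme} reduce the problem to representations of $\GG_E$. Section~\ref{sec:chow} compares $\GG_E$ with the $J$-invariant, and section~\ref{sec:nilp} collects facts on nilpotent group schemes. Sections~\ref{sec:two} and~\ref{sec:e8} treat the cases where a multiplicative part occurs. The last section contains the proof of \eqref{eq:main} and its applications.

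\section{Free theories and rational endomorphisms}\label{sec:free}

We fix notation and reduce the problem to the case of field coefficients (Lemma~\ref{lem:reduce}).

\medskip

Free theories satisfy localization and homotopy invariance \cite{LM}. In particular, $\hh(Y\times Y')\to\hh(Y_{k(Y')})$ is onto for irreducible $Y'$. For irreducible $Y$ the restriction $\varepsilon\colon\hh(Y)\to\Rr$ to the generic point has nilpotent kernel, spanned by the images of $\Omega^i(Y)$, $1\le i\le\dim Y$. For an augmented algebra $A$ we denote the augmentation ideal by $A^+$. Isomorphic formal group laws define isomorphic presheaves of rings, compatibly with field extensions \cite[Thm.~6.9]{Vi}.

Set $X=E/B$, $V=\hh(G/B)$ and $\Ss=\hh_T(k)$. Let $c\colon\Ss\to V$ be the characteristic map. The $\Rr$-module $V$ does not depend on the base field, and it has a basis of Bott-Samelson classes $\zeta_w$, $w\in W$. A class over a splitting field of $E$ is called \emph{rational} if it comes from $k$. The rational classes in $V$ form a subring $\Vr$ containing $c(\Ss)$. By the generic torsor we mean the generic fibre of $GL_N\to GL_N/G$. For this torsor $\Vr=c(\Ss)$.

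We use the following descriptions from \cite[\S\S5--7]{NPSZ}. The algebra $\DF$ is the convolution ring $\hh_G(G/B\times G/B)$; we take this as the definition if the classes of roots are zero divisors in $\Ss$. It has an $\Ss$-basis whose image in $\hh(G/B\times G/B)=V\otimes V$ is a basis over $V\otimes 1$ and consists of rational classes. The algebra $\DFR$ is the image of
\[
(\hh(X\times X),\circ)\longrightarrow (V\otimes V,\circ)\simeq\End_\Rr(V).
\]
It is the free $\Vr$-module on the same basis.

\begin{lem}\label{lem:reduce} \emph{(cf. \cite{GV}, \cite{CNZ})}
For any $\Rr$ the isomorphism classes of objects of $\langle[X]_*\rangle_\hh$ correspond bijectively and additively to those of finitely generated projective $\DFR$-modules. For generic $E$ the same holds with $\DF$. If $\Rr$ is Henselian local, then these classes do not change when $\Rr$ is replaced by its residue field $\kappa$.
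\end{lem}

\begin{proof}
The objects in question are the finitely generated projective modules over $\hh(X\times X)$. The kernel of $\hh(X\times X)\to\DFR$ is a nil ideal by Rost nilpotence \cite{GV}, applied to the periodic theory over $\Rr[\beta^{\pm1}]$. This gives the first claim.

For generic $E$ the map $\DF\to\DFR$ is onto with kernel $J\DF$, where $J=\ker c$. The ideal $J$ is stable under the Demazure operators, so $(J\DF)^m=J^m\DF$. It lies between $\Ss^+$ and a power of $\Ss^+$. Hence $\DF$ is complete with respect to the kernel, and the second claim follows.

The algebra $\DFR$ is finite over $\Rr$, since the abelian groups $\Omega^i(G/B\times G/B)$, $0\le i\le 2\dim X$, are finitely generated. So for Henselian $\Rr$ the algebras $\DFR$ and $\DFR\otimes\kappa$ have the same projective modules. Finally, $\DFR\otimes\kappa$ is a quotient of $\hh(X\times X)\otimes\kappa$ that maps onto the algebra $\DFR$ of the theory $\hh\otimes\kappa$. Both kernels are nil by Rost nilpotence.
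\end{proof}

\section{The group scheme of a torsor}\label{sec:scheme}

This section restates the construction of \cite[\S\S4--5]{PS} in terms of group schemes (Proposition~\ref{prop:inv}) and studies its behaviour over function fields. Here $\Rr=\kappa$ is a field.

\medskip

By \cite[\S4]{PS} we have $\hh(G)=V/c(\Ss^+)V$, the map $\hh(X)\to\hh(E)$ is onto, and $\hh(G\times Y)=\hh(G)\otimes\hh(Y)$ for smooth $Y$. Thus
\[
\GG=\GG_G=\Spec\hh(G)
\]
is an infinitesimal group scheme over $\kappa$. It is functorial in $G$, commutes with products and does not depend on $k_0$. It acts on the algebra $V$ and, by base change, preserves the push-forward $V\to\kappa$. Hence the isomorphism $V\otimes V\simeq\End(V)$ is $\GG$-equivariant. We write $|\KK|=\dim\OO(\KK)$ for the order of a finite group scheme $\KK$.

\begin{dfn}
Set $H_E=V/\Vr^+V$ and $\GG_E=\Spec H_E\subseteq\GG$.
\end{dfn}

For generic $E$ we have $\GG_E=\GG$. In general $\GG_E$ depends only on the induced torsor under the adjoint group.

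\begin{prop}\label{prop:inv} \emph{(cf. \cite[Thm.~5.7]{PS})}
The module $V$ is free over the group algebra of every subgroup $\KK\subseteq\GG$; in particular, $\dim V^\KK=|W|/|\KK|$. The scheme $\GG_E$ is a subgroup of $\GG$, and
\[
\Vr=V^{\GG_E},\qquad \DFR=\End_{\GG_E}(V).
\]
Hence the realization over a splitting field gives a bijection between the isomorphism classes of objects of $\langle[X]_*\rangle_\hh$ and those of finite dimensional projective $\GG_E$-modules.
\end{prop}

\begin{proof}
The orbit map of the closed point of $\Spec V$ corresponds to the surjection $V\to\hh(G)$. By Nakayama's lemma the action of $\KK$ on $\Spec V$ is free. So $V$ is free over the local ring $A=V^\KK$, and $V/A^+V=\OO(\KK)$ \cite[III, \S2]{DG}. The quotients of the filtration $(A^+)^iV$ are sums of copies of $\OO(\KK)$, which is free of rank one over the group algebra. This proves the first claim.

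Let $C$ be the image of $\Vr$ in $\hh(G)$; it is also the image of $\hh(E)$. The map $E\times G/B\to X$, $(e,gB)\mapsto egB$, is defined over $k$ and becomes the action map over a splitting field. Therefore the coaction sends $a\in\Vr$ into $1\otimes a+C^+\otimes V$. It follows that $C^+$ generates a bi-ideal of $\hh(G)$. So $\GG_E$ is a submonoid, hence a subgroup, of the finite group scheme $\GG$, and $\Vr\subseteq V^{\GG_E}$. By Nakayama's lemma $V$ is generated over $\Vr$ by $|\GG_E|$ elements. Thus $\dim\Vr\ge|W|/|\GG_E|$, which forces $\Vr=V^{\GG_E}$.

The same argument with $E\times(G/B)^2\to X^2$ gives $\DFR\subseteq(V\otimes V)^{\GG_E}$. Both sides have dimension $|W|^2/|\GG_E|$. The last claim follows from Lemma~\ref{lem:reduce} and Morita equivalence.
\end{proof}

\begin{dfn}
A smooth projective variety $Y$ is \emph{$\hh$-isotropic} if the push-forward $\hh(Y)\to\kappa$ is non-zero.
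\end{dfn}

\begin{lem}\label{lem:iso}
\emph{(a)} Let $Y$, $Y'$ be smooth projective, with $Y'$ irreducible and $Y_{k(Y')}$ $\hh$-isotropic. Then $pr_*(u)=1$ in $\hh(Y')$ for some $u\in\hh(Y\times Y')$. If $Y'$ is also $\hh$-isotropic, then so is $Y$.

\emph{(b)} The variety $X$ is $\hh$-isotropic if and only if $\GG_E$ is of multiplicative type.
\end{lem}

\begin{proof}
(a) Lift a class with push-forward $1$ from the generic fibre to $u_1\in\hh(Y\times Y')$. Then $pr_*(u_1)$ is a unit, and we divide $u_1$ by it. If $a\in\hh(Y')$ has non-zero push-forward to the point, then so do $u\cdot pr^*(a)$ and its push-forward to $Y$.

(b) By Proposition~\ref{prop:inv}, $X$ is $\hh$-isotropic if and only if the surjection of $\GG_E$-modules $V\to\kappa$ splits, i.e., the trivial module is projective. For a connected group this is equivalent to being of multiplicative type, by Nagata's theorem \cite[IV, \S3]{DG}.
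\end{proof}

\begin{lem}\label{lem:prod}
Let $E'$ be a torsor over $k$ under another split semisimple group, with variety of Borel subgroups $X'$. Then $\GG_{E\times E'}\subseteq\GG_E\times\GG_{E'}$, and the sequence
\[
1\longrightarrow\GG_{E_{k(X')}}\longrightarrow\GG_{E\times E'}\longrightarrow\GG_{E'}
\]
is exact. The last map is onto if $X_{k(X')}$ is $\hh$-isotropic.
\end{lem}

\begin{proof}
The inclusion holds since products of rational classes are rational. The rational classes for $X_{k(X')}$ are the images of those for $X\times X'$ under $1\otimes\varepsilon\colon V\otimes V'\to V$. This gives the exactness.

Let $\KK$ be the image of the last map and let $a\in(V')^\KK$. Then $1\otimes a$ is invariant under $\GG_{E\times E'}$, hence rational. With $u$ as in Lemma~\ref{lem:iso}(a), the class $a=pr_*(u\cdot(1\otimes a))$ is rational. So $\KK$ and $\GG_{E'}$ have the same invariants in $V'$, and therefore the same order.
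\end{proof}

\begin{lem}\label{lem:levi}
\emph{(a)} If $G'$ is the derived group of a Levi subgroup of $G$, then $\GG_{G'}\to\GG_G$ is an embedding.

\emph{(b)} Let $\widetilde G$ be the simply connected cover of $G$, of rank $l$. Then $\GG_{\widetilde G}$ is the kernel of a homomorphism from $\GG_G$ to the $l$-th power of the formal group $F$.
\end{lem}

\begin{proof}
(a) Let $P$ be the corresponding parabolic subgroup. The fibration $G/B\to G/P$ is trivial over the open cell. So $V\to\hh(P/B)$ is onto, and $\hh(P/B)$ maps onto $\hh(G')$.

(b) The ring $\hh(\widetilde G)$ is the quotient of $\hh(G)$ by the first Chern classes of the line bundles attached to the fundamental weights. The pull-back of a line bundle $L$ on $G$ along the multiplication is $L\boxtimes L$. So these classes define the homomorphism.
\end{proof}

\section{Comparison with the $J$-invariant}\label{sec:chow}

We show that $H_E$ agrees with its Chow analogue in degrees below $p^n$ (Lemma~\ref{lem:comp}), and we give a criterion for unipotence.

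\medskip

In this section and in sections~\ref{sec:two} and~\ref{sec:e8} the field $\kappa$ is algebraically closed of characteristic $p$, and $n$ is finite. Set
\[
q=p^n-1,\qquad b=q/(p-1).
\]
All laws of height $n$ over $\kappa$ are isomorphic, so we take the Honda law. The map $\LL\to\kappa$ then vanishes in all degrees not divisible by $q$, and $\hh$ is graded by $\Z/q$. We write $Ch=CH\otimes\kappa$ and denote the algebra $H_E$ of this theory by $H_E^{Ch}$. It has a minimal set of generators of degrees $d_i$, where $i$ runs over the indices with $j_i\ne0$ \cite[\S4]{PS}.

Let $\tau^i\subseteq V$ be the span of the $\zeta_w$ of codimension at least $i$. We use the same symbol for the image in $H_E$. The product and the coproduct respect this filtration, since they come from homogeneous maps in cobordism and $\LL$ is non-positively graded.

\begin{lem}\label{lem:comp}
There is a surjection of graded Hopf algebras $H_E^{Ch}\to\gr_\tau H_E$. It is bijective in degrees at most $q$.
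\end{lem}

\begin{proof}
We have $\gr_\tau V=Ch(G/B)$. In both theories the ideal $\Vr^+V$ is spanned by the images of the same classes $\nu\in\Omega^e(G/B)$, $e\ge1$, namely the products of the $\zeta_u$ with rational cobordism classes of positive degree. Write $\nu=\sum\lambda_w\zeta_w$ with $\lambda_w\in\LL^{e-\codim\zeta_w}$. The image of $\nu$ in $Ch(G/B)$ is the part of this sum with $\codim\zeta_w=e$. Its image in $V$ is the same part plus an element of $\tau^{e+q}\subseteq\tau^{q+1}$. Both claims follow.
\end{proof}

Let $I=H_E^+$. The Lie algebra $\lie_E=\Lie\GG_E$ is dual to $I/I^2$. For $d\in\Z/q$ let $\lie_{E,d}$ be the dual of the component of degree $d$. For generic $E$ we omit the index $E$.

\begin{cor}\label{cor:comp}
\emph{(a)} $\dim\lie_{E,d}\le\#\{i\mid d_i\equiv d \bmod q\}$.

\emph{(b)} If all $d_i\le q$ and $X$ has no zero-cycle of degree prime to $p$, then $\GG_E\ne1$.

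\emph{(c)} $\dim\lie_{E,b}\ge r_n(E)$. If equality holds for the generic $G$-torsor, then it holds for all $G$-torsors.
\end{cor}

\begin{proof}
Homogeneous lifts of generators of $\gr_\tau H_E$ generate $H_E$, whence (a). In (b) the class of a point is not rational modulo $p$, so $H_E^{Ch}\ne\kappa$ by Proposition~\ref{prop:inv}. Its generators survive in $\gr_\tau H_E$.

The integers $1,\ldots,q$ are distinct modulo $q$. So the lemma identifies the degree $b$ part of $I/(I^2+\tau^{q+1})$ with the indecomposables of degree $b$ of $H_E^{Ch}$. This gives the inequality in (c). Equality means that the degree $b$ part of $\tau^{q+1}$ lies in $I^2$, and this property passes from $\hh(G)$ to its quotients.
\end{proof}

\begin{lem}\label{lem:unip}
Let $\KK$ be an infinitesimal group whose Hopf algebra is graded by $\Z/q$. Let $D\subseteq\Z/q$ contain all degrees of $\Lie\KK$, and set
\[
D_0=\{d\in D\mid p^ad\in D\text{ for all }a\ge0\}.
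\]
Then the homogeneous elements of $\Lie\KK$ with degree outside $D_0$ are $p$-nilpotent. The Lie algebra of a graded subgroup of multiplicative type has all its degrees in $D_0$. If $D_0=\emptyset$, then $\KK$ is unipotent.
\end{lem}

\begin{proof}
The bracket adds degrees and the $p$-th power multiplies them by $p$. This gives the first two claims. If $D_0=\emptyset$, then the homogeneous elements form a set of nilpotent operators on $\OO(\KK)$ that is closed under brackets. By Jacobson's theorem \cite[Ch.~II, Thm.~1]{Ja} all of $\Lie\KK$ acts nilpotently. So $\KK$ contains no $\mu_p$, and it is unipotent by \cite[XVII, \S4]{SGA3}.
\end{proof}

\section{Nilpotent group schemes}\label{sec:nilp}

We recall the standard description of the projective modules over a nilpotent infinitesimal group (Lemma~\ref{lem:simple}).

\medskip

We call an infinitesimal group $\KK$ \emph{nilpotent} if over $\bar\kappa$ it has a central subgroup $Z(\KK)$ of multiplicative type with unipotent quotient. Then $Z(\KK)$ contains every subgroup of multiplicative type. It is the multiplicative part of the centre, so it is defined over $\kappa$. Products and subgroups of nilpotent groups are nilpotent, and $Z(\KK')=\KK'\cap Z(\KK)$ for $\KK'\subseteq\KK$. If $Z(\KK)$ is a direct factor of $\KK$, then $Z(\KK')$ is a direct factor of $\KK'$. Indeed, the induced map $\KK'/Z(\KK')\to Z(\KK)/Z(\KK')$ is trivial.

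\begin{lem}\label{lem:ext}
Let $\KK'$ be a nilpotent normal subgroup of an infinitesimal group $\KK$, with $\KK/\KK'$ unipotent. Then $\KK$ is nilpotent and $Z(\KK)=Z(\KK')$.
\end{lem}

\begin{proof}
Work over $\bar\kappa$ and set $Z=Z(\KK')$. Over any base ring a homomorphism from $Z$ to $\mathbb{G}_a$, and hence to $\KK'/Z$, is trivial. So $Z$ is normal in $\KK$. The automorphism scheme of $Z$ is \'etale and $\KK$ is connected, so $Z$ is central.
\end{proof}

\begin{lem}\label{lem:simple}
Let $\KK$ be nilpotent and let $\Xi$ be the character group of $Z=Z(\KK)$ over $\bar\kappa$. Then the indecomposable projective $\KK$-modules correspond bijectively to the $\Gamma$-orbits on $\Xi$.

If $\kappa=\bar\kappa$, then $\OO(\KK)\simeq\bigoplus_{\chi\in\Xi}P_\chi^{\oplus s_\chi}$, where $s_\chi$ is the dimension of the simple quotient of $P_\chi$ and
\[
s_\chi\dim P_\chi=|\KK/Z|.
\]
One has $s_0=1$, and all $s_\chi=1$ if $Z$ is a direct factor.
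\end{lem}

\begin{proof}
A simple $\KK$-module is isotypic over the central subgroup $Z$. The simple $Z$-modules correspond to the orbits, and each of them occurs in $\OO(\KK)$. Let $M$, $M'$ be simple $\KK$-modules of the same type over $Z$. The unipotent group $\KK/Z$ has a non-zero fixed vector in $\Hom_Z(M,M')\ne0$. Hence $M\simeq M'$. Taking projective covers gives the bijection.

Since $\KK\to\KK/Z$ is a $Z$-torsor, each $Z$-weight space of $\OO(\KK)$ has dimension $|\KK/Z|$. This gives the formula. Finally, $s_\chi=1$ whenever $\chi$ extends to $\KK$.
\end{proof}

\section{Spinor groups and height two}\label{sec:two}

We use norm varieties to find the multiplicative part of $\GG$ for spinor groups at all heights (Lemma~\ref{lem:spin}) and for simply connected groups at height two (Proposition~\ref{prop:two}).

\medskip

For simple simply connected $G$ the degrees $d_i$ are as follows \cite{Ka}; in the remaining cases $Ch(G)=\kappa$.
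\begin{equation}\label{eq:table}
\begin{array}{c|c|l}
p & G & d_i\\ \hline
2 & Spin_m,\ m\ge7 & 3,5,\ldots,2\lfloor\frac{m+1}{4}\rfloor-1\\
2 & G_2,\ F_4,\ E_6 & 3\\
2 & E_7 & 3,5,9\\
2 & E_8 & 3,5,9,15\\
3 & F_4,\ E_6,\ E_7 & 4\\
3 & E_8 & 4,10\\
5 & E_8 & 6
\end{array}
\end{equation}
For odd $p$ the ring $Ch(G)$ is a polynomial ring truncated at $p$-th powers.

A smooth projective variety of dimension $q$ whose characteristic number $s_q$ is not divisible by $p^2$ represents a polynomial generator of $\LL\otimes\Z_{(p)}$. Its class in $\kappa$ is then non-zero, so it is $\hh$-isotropic. For $p=2$ a quadric of dimension $q$ is an example. For any $p$, if $\mu_p\subset k$, then every non-zero symbol in $H^{n+1}(k,\mu_p^{\otimes(n+1)})$ dies over the function field of such a variety, by Rost's construction of norm varieties \cite{SJ}.

\begin{lem}\label{lem:kill}
Let $u\in H^{n+1}(k,\Q_p/\Z_p(n))$. If $X$ is $\hh$-isotropic over every extension of $k$ that kills $u$, then $X$ is $\hh$-isotropic.
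\end{lem}

\begin{proof}
By Lemma~\ref{lem:iso}(a) we may replace $k$ by a finite extension of degree prime to $p$, or by the function field of a norm variety. So assume $\mu_p\subset k$. By the norm residue isomorphism a multiple of $u$ of order $p$ is a sum of symbols. Killing them one at a time lowers the order of $u$, and we conclude by induction.
\end{proof}

The next lemma can also be read off from the coproduct computed in \cite{GLPS2}. We give a short direct proof.

\begin{lem}\label{lem:spin}
Let $p=2$, $n\ge2$ and $G=Spin_m$, $m\ge 7$. Then $\GG$ is commutative. If $m<2^{n+1}-1$, then $\GG$ is unipotent and $\lie_b=0$. Otherwise $Z(\GG)=\mu_2$ and $\Lie Z(\GG)=\lie_b$. For $n=2$ we have $\GG=\mu_2$.
\end{lem}

\begin{proof}
Over $\bar k_0$ consider the embeddings of $SO_m$ into $SO_{3m}$ as the first and the second diagonal block. They are conjugate. Conjugation by a rational point acts on $\GG_{SO_{3m}}$ as conjugation by a $\kappa$-point, i.e., trivially. So both embeddings induce the same homomorphism $\iota$, which is injective by Lemma~\ref{lem:levi}(a). Their pointwise product factors through a subgroup $GL_m\subset SO_{2m}$, and $\hh(GL_m)=\kappa$. Hence $\iota(g)^2=1$ for all points $g$. So $\GG_{SO_m}$ and its subgroup $\GG$ are killed by $2$; in particular, they are commutative.

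The restriction $\hh(SO_m)\to\hh(SO_{m-2})$ is an isomorphism for $m\ge2^{n+1}+1$ by the stabilization theorem of \cite{GLPS1}. Dividing by the first Chern class of the generator of the Picard group gives the same for spinor groups. So we may assume $m\le2^{n+1}$. Then the $d_i$ are distinct odd numbers not exceeding $q=b$, and $q$ occurs exactly when $m\ge2^{n+1}-1$. Multiplication by $2$ modulo $q$ rotates the $n$ binary digits, so the orbit of any $0<d<q$ contains a positive even number less than $q$. By Lemma~\ref{lem:unip}, $\Lie Z(\GG)\subseteq\lie_b$. Corollary~\ref{cor:comp}(a) now settles the case $m<2^{n+1}-1$ and gives $\dim\lie_b\le1$ in general. As $\GG$ is killed by $2$, we get $Z(\GG)\subseteq\mu_2$.

Let $m=2^{n+1}$ or $2^{n+1}-1$. An anisotropic $(n+1)$-fold Pfister form, or a scalar multiple of its pure subform, comes from a $G$-torsor $E$. By Springer's theorem and Corollary~\ref{cor:comp}(b), $\GG_E\ne1$. The variety $X$ has a point over the function field of the $q$-dimensional quadric of a Pfister neighbour. By Lemma~\ref{lem:iso}, $\GG_E$ is of multiplicative type. So $Z(\GG)=\mu_2$. The last claim holds since $Ch(Spin_7)$ and $Ch(Spin_8)$ have dimension $2$.
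\end{proof}

For the rest of the section let $n=2$ and let $G$ be simply connected. Denote by $\Theta(E)$ the $p$-primary part of the subgroup of $H^3(k,\Q/\Z(2))$ generated by the Rost invariants of the simple factors. We use two known results for simple $G$.
\begin{itemize}
\item[(R)] The Rost invariant of $E$ generates the kernel of the restriction map $H^3(k,\Q/\Z(2))\to H^3(k(X),\Q/\Z(2))$. For generic $E$ its order is the Dynkin index $N_G$. This index is $1$ in types $A$ and $C$, it is $2$ for $Spin_m$ ($m\ge7$) and $G_2$, $6$ for $F_4$ and $E_6$, $12$ for $E_7$, and $60$ for $E_8$ \cite[Part~II]{GMS}.
\item[(S)] The $K(2)$-motive of $X$ over $\Z_{(p)}[v_2^{\pm1}]$ splits if and only if $\Theta(E)=0$ \cite[Thm.~9.1]{SS}.
\end{itemize}
By Rost nilpotence the motive splits if and only if all classes are rational. By Nakayama's lemma this can be tested modulo $p$. So (S) says that $\GG_E=1$ if and only if $\Theta(E)=0$.

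\begin{lem}\label{lem:order}
The group $\GG$ is of multiplicative type. If $p=2$, then $|\GG_E|=|\Theta(E)|$ for every $E$.
\end{lem}

\begin{proof}
For the first claim we may take $G$ simple and $E$ generic. It then follows from (S) and Lemmas~\ref{lem:kill} and~\ref{lem:iso}(b). In particular, $X$ is $\hh$-isotropic for every torsor under a simply connected group. So for such groups the projections in Lemma~\ref{lem:prod} are onto.

Let $p=2$. If $\Theta(E)=0$, then $\GG_E=1$ by (S) and Lemma~\ref{lem:prod}. Otherwise choose $\alpha\in\Theta(E)$ of order $2$. It is a sum of symbols, hence the Arason invariant of a form in $I^3$, hence the Rost invariant of a spinor torsor $E'$. By (S) and Lemma~\ref{lem:spin} we have $\GG_{E'}=\mu_2$, and $\GG_{E'_{k(X)}}=1$ since $\alpha$ dies over $k(X)$. Applying Lemma~\ref{lem:prod} to both projections we get
\[
|\GG_E|=|\GG_{E\times E'}|=2\,|\GG_{E_{k(X')}}|.
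\]
By (R), $\Theta(E_{k(X')})\simeq\Theta(E)/\langle\alpha\rangle$. We conclude by induction.
\end{proof}

\begin{prop}\label{prop:two}
For simple $G$ we have $\GG\simeq\mu_N$, where $N$ is the $p$-part of $N_G$.
\end{prop}

\begin{proof}
Let $p$ be odd and let $G$ occur in \eqref{eq:table}. Then $\GG\ne1$ by Corollary~\ref{cor:comp}(c). By Lemma~\ref{lem:comp} its order is $p$, except possibly for $G=E_8$ and $p=3$, where it divides $9$. In that case $q=8$, and Lemma~\ref{lem:unip} shows that $\lie$ lives in degree $4$. So $\hh(G)$ has no component of degree $10$ modulo $8$. Hence $\gr_\tau\hh(G)\ne Ch(G)$ and the order is $3$.

Let $p=2$. Then $|\GG|=N$ by Lemma~\ref{lem:order}. By Lemma~\ref{lem:levi}(a) it remains to show that $\GG\simeq\mu_4$ for $G=E_7$. To do this we deform $\GG$ to characteristic zero. The use of torsion points of a lifted formal group follows the idea of \cite{HKR}, and the elements $s$, $t$, $w$ below come from a commuting triple of \cite{BFM}.

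Let $\alpha$ be the simple root that has coefficient $4$ in the highest root. Let $\omega^\vee$ be its fundamental coweight and set $s=\exp(2\pi i\,\omega^\vee/4)\in T(\mathbb{C})$. The roots trivial on $s$ form a subsystem $A_3+A_3+A_1$, and the quotient of the root lattice by their span is $\Z/4$. So $T=T'/\langle z\rangle$, where $T'$ is the diagonal torus of $SL_4\times SL_4\times SL_2$ and $z$ is central of order $4$. Choose $t'\in T'(\mathbb{C})$ whose components have characteristic polynomials $x^4+1$, $x^4+1$, $x^2+1$. Then $t'$ is regular, and $zt'=w(t')$ for some $w$ in the Weyl group of the subsystem. Since $w^j(t')=z^jt'$, the element $w$ has order $4$. It fixes $s$ and the image $t\in T$ of $t'$. No root of $G$ is trivial on both $s$ and $t$. Thus $(s,t)$ defines a $w$-invariant homomorphism $\phi\colon T^*\to(\Z/2^a)^2$, for some $a$, that kills no root.

Lift $F$ to the Witt vectors of $\kappa$. Pass to a finite extension $O$ of this discrete valuation ring over which all $2^a$-torsion points of the lift are defined. They form a group $(\Z/2^a)^2$, so $\phi$ gives an $O$-point of $\Spec\Ss$, where now $\Ss=O[[T^*]]_F$. Let $A=\hh_{T\times T}(G)=\hh_T(G/B)$ be the dual of $\DF$. The multiplication of $G$ makes $\Spec A\rightrightarrows\Spec\Ss$ a finite groupoid \cite{LXZ}. Restriction to the normalizer of $T$ identifies it with the action groupoid of $W$ over the locus where the classes of all roots are invertible \cite{CZZ}.

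The stabilizer $\Spec(O\otimes_\Ss A\otimes_\Ss O)$ of our point is therefore a finite group scheme over $O$ whose generic fibre is the constant group $\mathrm{Stab}_W(\phi)$. Its special fibre is $\Spec(\kappa\otimes_\Ss A\otimes_\Ss\kappa)=\GG$. The schematic closure of $\langle w\rangle$ is a commutative finite flat subgroup of order $4$, so its special fibre is all of $\GG$. As $\GG$ is of multiplicative type, the Cartier dual of this closure is \'etale, hence constant. It is cyclic since its generic fibre is. So $\GG\simeq\mu_4$.
\end{proof}

\begin{cor}\label{cor:rost}
If $p=2$, then the character group $\Xi$ of $\GG_E$ is isomorphic to $\Theta=\Theta(E)$.
\end{cor}

\begin{proof}
For each non-zero $\alpha\in\Theta[2]$ add to $E$ a spinor factor with Rost invariant $\alpha$. This does not change $\Theta$, and by Lemmas~\ref{lem:prod} and~\ref{lem:order} it does not change $\GG_E$. For each simple factor $E_i$ the characters of $\GG_{E_i}$ form a cyclic subgroup $\Xi_i\subseteq\Xi$. The same lemmas give
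\[
\Big|\sum\nolimits_{i\in J}\Xi_i\Big|=\Big|\sum\nolimits_{i\in J}\Theta(E_i)\Big|
\]
for every set $J$ of factors. Taking the added factors we get $|\Xi[2]|\ge|\Theta[2]|$.

Suppose $\Theta(E_i)$ has order $4$, and let $E_{i'}$ be the added factor with $\Theta(E_{i'})=2\Theta(E_i)$. The formula for $J=\{i,i'\}$ gives $\Xi_{i'}\subseteq\Xi_i$, so $\Xi_{i'}=2\Xi_i$. Taking for $J$ the set of all such $i'$ we get $|2\Xi|\ge|2\Theta|$. Since $|\Xi|=|\Theta|$, both inequalities are equalities. Both groups are killed by $4$, so they are isomorphic.
\end{proof}

\section{The group $E_8$ at height four}\label{sec:e8}

This section treats the only simple simply connected case in which $Z(\GG)$ is not a direct factor of $\GG$.

\medskip

Let $G=E_8$, $p=2$ and $n=4$, so that $q=b=15$. We have
\[
Ch(G)=\kappa[x_3,x_5,x_9,x_{15}]/(x_3^8,x_5^4,x_9^2,x_{15}^2),\qquad\deg x_d=d.
\]
The elements $x_3$, $x_5$, $x_9$ are primitive and, up to the order of the tensor factors,
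\begin{equation}\label{eq:coprod}
\Delta(x_{15})=x_{15}\otimes1+1\otimes x_{15}+x_9\otimes x_3^2+x_5\otimes x_5^2+x_3\otimes x_3^4.
\end{equation}
This is part of the classical description of the Hopf algebra $H^*(E_8;\F_2)$, in which the $x_d$ are the squares of the generators of degrees $3,5,9,15$; see \cite{Ka}, \cite{DZ}.

\begin{prop}\label{prop:e8}
The group $\GG$ is nilpotent of order $128$, with $Z(\GG)=\mu_2$ and $\Lie Z(\GG)=\lie_b$. The simple module with non-trivial central character has dimension $8$ and is projective.
\end{prop}

\begin{proof}
Set $H=\hh(G)$. A non-zero element of lowest degree in the kernel of $Ch(G)\to\gr_\tau H$ would be primitive, and of degree greater than $15$ by Lemma~\ref{lem:comp}. By \cite[Prop.~4.21]{MM} a primitive element of $Ch(G)$ has degree $3,6,12,5,10,9$ or $15$. So $\gr_\tau H=Ch(G)$ and $|\GG|=128$. The Lie algebra $\lie$ has one-dimensional components in degrees $3,5,9,15$ modulo $15$, and no others.

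\smallskip
\emph{A subgroup $\mu_2$.} Let $E$ be the torsor over $\mathbb{R}$ that defines the compact form. Its Rost invariant is zero. By \cite[Thm.~8.7]{Se} there is a class $u\in H^5(\mathbb{R},\Z/2)$ such that $u_K=0$ if and only if $E_K$ splits over an extension of odd degree. By Lemmas~\ref{lem:kill} and~\ref{lem:iso}(b) the group $\GG_E$ is of multiplicative type. It is non-trivial by Corollary~\ref{cor:comp}(b). In Lemma~\ref{lem:unip} we have $D_0=\{15\}$, so $\Lie\GG_E=\lie_{15}$. Let $Z\simeq\mu_2$ be the Frobenius kernel of $\GG_E$. It is a graded subgroup, and $\OO(Z)$ lives in degree $0$.

\smallskip
\emph{The subgroup $Z$ is central.} Conjugation by $Z$ defines a $\Z/2$-grading of the Hopf algebra $H$, which we call the weight. It is compatible with the $\Z/15$-grading. Choose generators $y_d\in H^+$, $d=3,5,9,15$, that are homogeneous for both gradings. The weight of $y_{15}$ is $0$, since $Z$ acts trivially on its own Lie algebra. We have $y_d\in\tau^d$. After scaling, the leading term of $y_d$ is $x_d$ plus a polynomial in the generators of lower degree. So the monomials in the $y_d$ with exponents less than $8,4,2,2$, respectively, form a basis of $H$ adapted to the filtration.

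Polynomials in primitive elements are killed by $\Delta-\Delta^{op}$. Hence \eqref{eq:coprod} shows that $(\Delta-\Delta^{op})(y_{15})$ contains the basis elements
\[
y_9\otimes y_3^2,\qquad y_5\otimes y_5^2,\qquad y_3\otimes y_3^4
\]
with non-zero coefficients. They must have weight $0$. Their weights are those of $y_9$, $y_5$, $y_3$. So the weight grading is trivial and $Z$ is central.

\smallskip
\emph{The quotient is unipotent.} The kernel of $\lie\to\Lie(\GG/Z)$ is $\lie_{15}$. So $y_3,y_5,y_9$ can be chosen in $\OO(\GG/Z)$. Their monomials span a space of dimension at least $64=|\GG/Z|$, hence they generate $\OO(\GG/Z)$. Now Lemma~\ref{lem:unip} applies with $D=\{3,5,9\}$ and $D_0=\emptyset$.

\smallskip
\emph{The simple module.} Let $(\xi_d)$ be the basis of $\lie$ dual to $(y_d)$. Let $M$ be the simple module on which $Z$ acts non-trivially. Then $\xi_{15}$ acts by a scalar $\lambda\ne0$. The elements $\xi_3,\xi_5,\xi_9$ commute, since $\lie$ vanishes in degrees $8,12,14$, and they are $p$-nilpotent. So they kill a vector $v\ne0$ of $M$.

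Let $g\in\GG(H)$ be the universal point. For $d=3,5,9$ let $f_d\in H$ be the coefficient of $\xi_{15}$ in $\mathrm{Ad}(g^{-1})\xi_d$. In $M\otimes H$ we have
\[
\xi_d\,gv=g\,(\mathrm{Ad}(g^{-1})\xi_d)\,v=\lambda f_d\cdot gv.
\]
Therefore the subspace $\{\varphi(gv)\mid\varphi\in M^*\}$ of $H$ is stable under multiplication by the $f_d$. It contains a unit, namely $\varphi(gv)$ for any $\varphi$ with $\varphi(v)=1$. So $\dim M\ge\dim\kappa[f_3,f_5,f_9]$.

We have $f_d=(1\otimes\xi_d)\gamma^*(y_{15})$, where $\gamma(g,g')=g^{-1}g'g$. By \eqref{eq:coprod} the leading term of $\gamma^*(y_{15})-1\otimes y_{15}$ is $(\Delta-\Delta^{op})(x_{15})$. So the leading terms of $f_3,f_5,f_9$ are $x_3^4,x_5^2,x_3^2$. They generate a subalgebra of $Ch(G)$ of dimension $8$, whence $\dim M\ge8$. By Lemma~\ref{lem:simple} the projective cover $P$ of $M$ satisfies $\dim M\cdot\dim P=64$. So $P=M$ has dimension $8$.
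\end{proof}

\section{The main theorem and examples}

We first collect the results on simply connected groups.

\begin{prop}\label{prop:sc}
Let $G$ be simple and simply connected, let $\kappa$ be algebraically closed, and let $n$ be finite. Then $\GG$ is nilpotent and $Z(\GG)\simeq\mu_N$, where
\begin{itemize}
\item[-] $N$ is the $p$-part of $N_G$ if $n=2$;
\item[-] $N=2$ if $p=2$, $n\ge3$, and either $G=Spin_m$ with $m\ge2^{n+1}-1$, or $G=E_8$ and $n=4$;
\item[-] $N=1$ otherwise.
\end{itemize}
For the Honda law $\Lie Z(\GG)=\lie_b$, and its dimension is the number of $i$ with $d_i=b$. The subgroup $Z(\GG)$ is a direct factor unless $(G,p,n)=(E_8,2,4)$.
\end{prop}

\begin{proof}
For $n=1$ we may take $\hh=K_0\otimes\kappa$. The ring $K_0(G/B)$ is generated by line bundles, so $\GG=1$. For $n=2$ use Proposition~\ref{prop:two}, Corollary~\ref{cor:comp}(c) and \eqref{eq:table}. Let $n\ge3$. Spinor groups are covered by Lemma~\ref{lem:spin}, and $(E_8,2,4)$ by Proposition~\ref{prop:e8}.

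In the remaining cases let $D$ be the set of the $d_i$ modulo $q$. We claim that $D_0=\emptyset$. For $p=5$ we have $30\notin D$. For $p=3$ we have $12\notin D$, and $30\in D$ only if $n=3$, when $30\equiv4$. For $p=2$ and $n\ge5$ none of $6,10,18,30$ lies in $D$. For $p=2$ and $n=4$ we have $D\subseteq\{3,5,9\}$, and doubling gives $9\mapsto3\mapsto6$ and $5\mapsto10$. For $p=2$ and $n=3$ we have $D\subseteq\{1,2,3,5\}$, while the orbits are $\{0\}$, $\{1,2,4\}$ and $\{3,5,6\}$.

So $\GG$ is unipotent by Lemma~\ref{lem:unip}. Since $pb\equiv b$ modulo $q$, we also get $b\notin D$.
\end{proof}

The rank of a motive is the rank of its realization over a splitting field. For a local ring $\Rr$ the group $\GG_E$ is formed over the residue field. Let $\Lambda$ denote the weight lattice.

\begin{thm}\label{mainthm}
Let $G$ be a split semisimple group over a field of characteristic zero and let $E$ be any $G$-torsor over a field extension. Let $\Rr$ be a Henselian local ring whose residue field $\kappa$ has characteristic $p>0$ and absolute Galois group $\Gamma$. Let $F$ be a formal group law over $\Rr$ of height $n\le\infty$ over $\kappa$, and let $\hh$ be its free theory.
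\begin{itemize}
\item[(i)] The group $\GG_E$ is nilpotent, and the character group of $Z(\GG_E)$ is isomorphic to $\Xi_n(E)$. The resulting action of $\Gamma$ on $\Xi_n(E)$ is trivial for $n\ge3$. The category $\langle[E/B]_*\rangle_\hh$ has the Krull-Schmidt property, its indecomposable objects correspond to the $\Gamma$-orbits, and
\[
K_0(\langle [E/B]_*\rangle_\hh)\simeq K_0(\DFR)\simeq \Z[\Xi_n(E)/\Gamma].
\]

\item[(ii)] If $\kappa$ is algebraically closed, then
\[
[E/B]_*\simeq\bigoplus_{\chi\in\Xi_n(E)}\Ro_\chi^{\oplus m_\chi},\qquad m_\chi\rk\Ro_\chi=\frac{|W|}{|\Xi_n(E)|},
\]
with pairwise non-isomorphic indecomposable $\Ro_\chi$. The rank of $\Ro_\chi$ divides $\rk\Ro_0=|\GG_E|/|\Xi_n(E)|$. For simply connected $G$ all these ranks are equal, except possibly when $(p,n)=(2,4)$ and $G$ has a factor $E_8$.

\item[(iii)] For generic $E$ the same holds with $\DF$ in place of $\DFR$. Let $G_i$ be the simple factors of $\widetilde G$. Then $\Xi_1(E)$ is the $p$-primary part of $\Lambda/T^*$, and $\Xi_2(E)$ is that of $\bigoplus_i\Z/N_{G_i}$. For $3\le n<\infty$ and $p=2$ we have $\Xi_n(E)=(\Z/2)^a$, where $a$ counts the factors $Spin_m$ with $m\ge2^{n+1}-1$ and, if $n=4$, the factors $E_8$. In all other cases $\Xi_n(E)=0$.
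\end{itemize}
\end{thm}

If $\kappa$ has characteristic zero, then $\GG=1$ and the Grothendieck group is $\Z$.

\begin{proof}
By Lemma~\ref{lem:reduce} we may assume $\Rr=\kappa$. We first prove that $\GG_E$ is nilpotent and find the character group of $Z(\GG_E)$. For this we may pass to $\bar\kappa$ and choose any law of height $n$.

\smallskip
\emph{The case $n=\infty$.} We take the additive law. The Hopf algebra $H_E^{Ch}$ is graded and connected, so $\GG_E$ is unipotent.

\smallskip
\emph{The case $n=1$.} We take $\hh=K_0\otimes\kappa$. Then $V$ is the quotient of $\kappa[\Lambda]$ by the elements $\mathrm{ch}\,M_\omega-\dim M_\omega$, where the $M_\omega$ are the fundamental representations of $\widetilde G$. Let $\Lambda_E\subseteq\Lambda$ consist of the weights whose Tits algebra has order prime to $p$. The rational classes in $K_0$ are spanned by the $e^\lambda$ multiplied by the indices of their Tits algebras \cite{Pa}. So $\Vr$ is spanned by the $e^\lambda$ with $\lambda\in\Lambda_E$. Hence $H_E$ is the quotient of $\kappa[\Lambda/\Lambda_E]$ by the elements $\dim M_\omega\cdot(e^\omega-1)$. These vanish: the Tits algebra of $\omega$ has degree $\dim M_\omega$, so $p$ divides $\dim M_\omega$ whenever $\omega\notin\Lambda_E$. Thus $\GG_E$ is diagonalizable with character group $\Lambda/\Lambda_E\simeq\Xi_1(E)$. For generic $E$ the kernel of the Tits homomorphism is $Pic(X)=T^*$, which gives the group in (iii).

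\smallskip
\emph{The case $2\le n<\infty$.} We take the Honda law. Its Lie algebra lives in degree $1$, and neither $p$ nor $b$ is congruent to $1$ modulo $q$. By Lemmas~\ref{lem:levi}(b) and~\ref{lem:unip} the quotient $\GG/\GG_{\widetilde G}$ is unipotent, and $G$ and $\widetilde G$ have the same $\lie_b$. They also have the same degrees $d_i>1$. By Proposition~\ref{prop:sc} and Lemma~\ref{lem:ext} the group $\GG$ is nilpotent, and
\begin{equation}\label{eq:centre}
Z(\GG)=\prod\nolimits_i Z(\GG_{G_i}),\qquad \Lie Z(\GG)=\lie_b,\qquad\dim\lie_b=\#\{i\mid d_i=b\}.
\end{equation}
This gives the remaining groups in (iii). For any $E$ the subgroup $\GG_E$ is nilpotent, and $\Lie Z(\GG_E)=\lie_E\cap\lie_b=\lie_{E,b}$. By Corollary~\ref{cor:comp}(c) this space has dimension $r_n(E)$. Unless $n=p=2$, the group $Z(\GG)$ is killed by $p$, and therefore $Z(\GG_E)\simeq\mu_p^{r_n(E)}$.

Let $n=p=2$. Let $E'$ be the torsor under a product of projective linear groups defined by the Tits algebras, so that $k'=k(X')$. It splits over $k(X)$, hence $\GG_{E\times E'}\simeq\GG_E$ by Lemma~\ref{lem:prod}. The group $\GG_{E'}$ is unipotent by \eqref{eq:centre}. So the exact sequence of Lemma~\ref{lem:prod} gives $Z(\GG_E)\simeq Z(\GG_{E_{k'}})$. Over $k'$ the adjoint torsor of $E$ lifts to $\widetilde G$, and Corollary~\ref{cor:rost} applies.

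\smallskip
We return to an arbitrary field $\kappa$. The product decomposition in \eqref{eq:centre} is defined over $\kappa$. For $n\ge3$ its factors have order at most $2$, so $\Gamma$ acts trivially on the characters of $Z(\GG)$ and of its subgroups. The remaining claims follow from Lemma~\ref{lem:reduce}, Proposition~\ref{prop:inv} and Lemma~\ref{lem:simple}, since $V$ is a sum of $|W|/|\GG_E|$ copies of $\OO(\GG_E)$. The last assertion of (ii) uses the last assertion of Proposition~\ref{prop:sc}.
\end{proof}

\begin{ex}\label{ex:e8}
Let $G=E_8$, let $E$ be generic, and let $F$ have height $4$ over $\overline{\F}_2$. By Proposition~\ref{prop:e8},
\[
[E/B]_*\simeq\Ro_0^{\oplus|W|/128}\oplus\Ro_1^{\oplus|W|/16},\qquad\rk\Ro_0=64,\quad\rk\Ro_1=8.
\]
In particular, $\Ro_1$ is not a tensor product of $\Ro_0$ with an invertible motive. The two indecomposable projective $\DF$-modules have ranks $64$ and $8$ over $\Ss$. For comparison, every indecomposable summand of the Chow motive modulo $2$ has rank $128$.
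\end{ex}

For graded motives we obtain the following analogue of \cite[Thm.~5.17]{PSZ}.

\begin{cor}
Let $K(n)$ be the Morava $K$-theory with coefficients $\F_p[v_n^{\pm1}]$, $n\ge3$. Up to isomorphism and Tate twist, the $K(n)$-motive of $E/B$ has one indecomposable summand if $p$ is odd, and exactly $2^{r_n(E)}$ if $p=2$.
\end{cor}

\begin{proof}
Set $v_n=1$. By Rost nilpotence and Proposition~\ref{prop:inv}, the summands of sums of Tate twists of $E/B$ correspond to the $\Z/q$-graded projective $\GG_E$-modules over $\F_p$. Twists correspond to shifts. The group $Z(\GG_E)$ is trivial for odd $p$. For $p=2$ it is $\mu_2^{r_n(E)}$, with Hopf algebra in degree $0$. In the proof of Lemma~\ref{lem:simple} the fixed vector can be chosen homogeneous. So each character of $Z(\GG_E)$ occurs in exactly one graded simple module up to shift.
\end{proof}

We finish with global coefficients.

\begin{cor}\label{cor:global}
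Let $F$ be any formal group law over the ring of integers $\Rr$ of a number field $K$. For a maximal ideal $\mathfrak{p}$ let $\nu_\mathfrak{p}$ be the number of orbits in Theorem~\ref{mainthm}(i) for the completion $\widehat\Rr_\mathfrak{p}$. Then $K_0(\langle[E/B]_*\rangle_\hh)\simeq K_0(\DFR)$ is finitely generated of rank $1+\sum_\mathfrak{p}(\nu_\mathfrak{p}-1)$.
\end{cor}

\begin{proof}
By a transfer argument $\DFR$ is an $\Rr$-order in $\End_K(V\otimes K)$, and it coincides with $\End_\Rr(V)$ outside a finite non-empty set $\Sigma$ of primes. So $\nu_\mathfrak{p}=1$ for $\mathfrak{p}\notin\Sigma$. By flatness the completions of $\DFR$ are the algebras attached to the rings $\widehat\Rr_\mathfrak{p}$. Consider the map
\[
K_0(\DFR)\longrightarrow\bigoplus_{\mathfrak{p}\in\Sigma}K_0(\DFR\otimes\widehat\Rr_\mathfrak{p}).
\]
A lattice can be prescribed arbitrarily at finitely many completions, so the image consists of the tuples whose components have equal rank. The kernel is the locally free class group of the order, which is finite by the Jordan-Zassenhaus theorem \cite{CR}.
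\end{proof}

\end{document}
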